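\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper, left=1.3in, right=1.3in, top=1in, bottom=1in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\vspace{-3em}Szarek's inequality for Lee--Yang random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that Szarek's sharp Khinchin inequality $\|X\|_2 \leq \sqrt2\,\|X\|_1$ holds for every random variable with the Lee--Yang property (type $\sL$). In particular, it holds for nonnegatively weighted sums of spins in every ferromagnetic Ising model, on any finite graph and at any temperature. Equality holds only for multiples of a sum of two independent random signs. The result is a limiting case of a sharp exponential inequality, which appears to be new even for independent signs. The proof uses a reflection argument for Green's functions in place of independence. We also confirm the threshold $\sqrt2-1$ conjectured by Havrilla and Tkocz for symmetric summands with an atom at $0$.
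\end{abstract}

\bigskip

\section{Introduction}

Let $\varepsilon_1, \varepsilon_2, \ldots$ be independent symmetric random signs. Khinchin's inequality (see \cite{Khi}) states that for $p, q > 0$, every sum $S = \sum_{j=1}^n a_j\varepsilon_j$ with real coefficients satisfies
\begin{equation}\label{eq:CK}
\|S\|_p \leq C_{p,q}\|S\|_q,
\end{equation}
where $\|X\|_p = (\E|X|^p)^{1/p}$ and $C_{p,q}$ depends on $p$ and $q$ only. The best known result on the optimal constants is Szarek's theorem from \cite{Sz}, which answered a question of Littlewood: $C_{2,1} = \sqrt2$. Haagerup then completed the comparison of all moments with the second one in \cite{Haa}; for other pairs of exponents, see \cite{BMNO, NO}. Szarek's theorem has been proved by induction on the number of summands \cite{Sz, Tom}, by factorising the characteristic function \cite{Haa, NP}, through a spectral gap on the discrete cube \cite{LO}, and recently by a comparison with the third moment \cite{TT}. All these proofs work with the individual summands and rely on their independence.

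Much less is known for other random variables. Independent symmetric summands are treated by spectral methods in \cite{KLO}, and signs conditioned to have sum zero in \cite{IX}. Havrilla and Tkocz studied in \cite{HT} summands which are uniform on $\{\pm1, \ldots, \pm L\}$, possibly with an atom at $0$. They found sharp constants for $p \geq 3$ under restrictions on that atom, and for the first moment when its mass is at least $\frac12$.

For even moments there is a general principle which does not require independence. Newman showed in \cite{New1, New2} that \eqref{eq:CK} holds with the optimal constant, for $q=2$ and even $p$, for all random variables of \emph{type $\sL$}. These are the ones whose moment generating function satisfies the conclusion of the Lee--Yang theorem \cite{LY}. Havrilla, Nayar and Tkocz extended this in \cite{HNT} to all pairs of even exponents, and to $p \geq 3$, $q=2$ for a subclass. The even moments are Taylor coefficients of the moment generating function, so its zeros control them directly. The first moment is not accessible in this way, and these results give only $\|X\|_2 \leq \sqrt3\,\|X\|_1$, by H\"older's inequality and $\E X^4 \leq 3(\E X^2)^2$.

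This paper shows that the location of the zeros also accounts for Szarek's theorem. To our knowledge, no sharp Khinchin inequality with an exponent below $2$ was known for this class, or for Ising ferromagnets. The latter case does not reduce to Szarek's theorem by conditioning. Given the Fortuin--Kasteleyn clusters, a spin sum $X$ is a weighted sum of independent signs with a random variance $V$. This yields $\sqrt2\,\E|X| \geq \E\sqrt V$, whereas we need the larger quantity $\sqrt{\E V}$ on the right.

Section \ref{sec:results} contains the statements, Section \ref{sec:proofs} the proofs, and Section \ref{sec:nec} a discussion of the assumptions. We write $\phi_X(z) = \E e^{izX}$ for the characteristic function of $X$, $\HH$ for the open upper half-plane, and $G$ for a standard Gaussian random variable.

\section{Results}\label{sec:results}

Following \cite{New1}, a real random variable $X$ is of \emph{type $\sL$} if $|\E e^{zX}| \leq Ce^{C'|z|^2}$ on $\C$ for some constants $C, C'$, and the function $\E e^{zX}$ is even and has only purely imaginary zeros. By Proposition 2 in \cite{New1}, we then have
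\begin{equation}\label{eq:had}
\phi_X(z) = e^{-bz^2}\prod_k\left(1 - \frac{z^2}{t_k^2}\right), \qquad b \geq 0, \quad t_k > 0, \quad \sum_k t_k^{-2} < \infty,
\end{equation}
where the product may be finite or empty. The class is closed under scaling and independent sums. It contains random signs, Gaussians, uniform distributions on symmetric intervals, and the discrete distributions of \cite{HT} with mass at most $\frac{1}{L+1}$ at $0$ (see \cite{HNT} for these and further examples). Here is our main result.

\begin{theorem}\label{thm:Sz}
Every random variable $X$ of type $\sL$ satisfies
\begin{equation}\label{eq:Sz}
\|X\|_2 \leq \sqrt2\,\|X\|_1.
\end{equation}
More generally, if $0 < q \leq 1$ and $q < p \leq 2$, then
\begin{equation}\label{eq:pq}
\|X\|_p \leq 2^{1/q-1/p}\|X\|_q.
\end{equation}
In each case, equality holds if and only if $X$ has the same distribution as $c(\varepsilon_1+\varepsilon_2)$ for some $c \geq 0$.
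\end{theorem}

Together with the Lee--Yang theorem, this gives a sharp inequality for dependent summands.

\begin{corollary}\label{cor:ferro}
Let $\mu_1, \ldots, \mu_n$ be compactly supported distributions of type $\sL$, for instance those of random signs. Let $(X_1, \ldots, X_n)$ have the law proportional to
\[
\exp\Big(\sum_{j<k} J_{jk}x_jx_k + \sum_j h_jx_j\Big)\dd\mu_1(x_1)\cdots\dd\mu_n(x_n), \qquad J_{jk} \geq 0, \quad h_j \geq 0.
\]
Then for all $a_1, \ldots, a_n \geq 0$, the sum $X = \sum_j a_jX_j$ satisfies \eqref{eq:Sz} and \eqref{eq:pq}.
\end{corollary}

Inequality \eqref{eq:Sz} is the limit as $y \to 0+$ of the following one.

\begin{theorem}\label{thm:exp}
For every random variable $X$ of type $\sL$ and every $y > 0$,
\begin{equation}\label{eq:exp}
\frac{1}{\E e^{y|X|}} + \frac{1}{\E e^{-y|X|}} \geq 2.
\end{equation}
The equality cases are the same as in Theorem \ref{thm:Sz}.
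\end{theorem}

We have not found \eqref{eq:exp} in the literature even for sums of independent signs. In that case it is a sharp bound on the total variation distance between product measures.

\begin{corollary}\label{cor:TV}
Let $p_1, \ldots, p_n \in (0,1)$ and $Z = \prod_j 2\sqrt{p_j(1-p_j)}$. Then
\[
d_{\mathrm{TV}}\Big(\bigotimes_j \mathrm{Ber}(p_j), \bigotimes_j \mathrm{Ber}(1-p_j)\Big) \geq \sqrt{1-Z},
\]
with equality for $n=2$ and $p_1 = p_2$.
\end{corollary}

Our last result returns to independent summands. It was proved in \cite{HT} for $\rho_0 \geq \frac12$, and the threshold below was conjectured there.

\begin{theorem}\label{thm:atom}
Let $Y, Y_1, Y_2, \ldots$ be i.i.d. integrable symmetric random variables with $\p{Y=0} = \rho_0 \in [\sqrt2-1, 1)$. For all $n$ and $a \in \R^n$,
\[
\E\Big|\sum_{j=1}^n a_jY_j\Big| \geq \E|Y|\Big(\sum_{j=1}^n a_j^2\Big)^{1/2}.
\]
\end{theorem}

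\begin{remark}
The classical Bhattacharyya bound in the setting of Corollary \ref{cor:TV} is $d_{\mathrm{TV}} \geq 1-Z$. It bounds the error probability of the optimal weighted vote of independent experts with competences $p_j$ by $Z/2$ (see \cite{KA} for this problem). The corollary replaces $Z/2$ with $(1-\sqrt{1-Z})/2$.
\end{remark}

\begin{remark}
Letting $y \to \infty$ in \eqref{eq:exp} gives $\p{X=0} \leq \frac12$ for every nonzero $X$ of type $\sL$. For integer-valued $X$, this is a bound on the middle coefficient of a polynomial with all zeros on the unit circle. Such bounds were studied by Saff and Sheil-Small \cite{SS} and Kristiansen \cite{Kri}, and we claim no novelty for this limiting case.
\end{remark}

Let us describe the proofs. The quantity $\E e^{-y|X|}$ is a Poisson integral of $\phi_X$. Jensen's formula bounds it in terms of the nonreal solutions of the equations $\phi_X(z) = x$, $0 < x < 1$. The key point is that their counting function is monotone in $x$. To see this, we use that the logarithm of a real-rooted polynomial maps $\HH$ conformally onto a domain invariant under shifts to the right, and we reflect the Green's function of this domain in vertical lines. Both tools are classical: such \emph{comb} domains go back to MacLane and Vinberg (see \cite{EY}), and the reflection is the polarisation method of \cite{BT, Wol}. The proof of Theorem \ref{thm:atom} is separate. It combines Haagerup's argument, as used in \cite{HT}, with a distribution function estimate in the spirit of \cite{NP}.

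\section{Proofs}\label{sec:proofs}

\subsection{An inequality for real-rooted polynomials}

For $z \in \HH$, let
\[
\dd\omega_z(t) = \frac1\pi\,\frac{\im z}{|t-z|^2}\,\dd t
\]
be the harmonic measure on $\R$. We first define the function to which we apply Jensen's formula. Every $\zeta \in \C$ can be written as
\begin{equation}\label{eq:xi}
\zeta = \frac{(1+\xi)^2}{4\xi}, \qquad 0 < |\xi| \leq 1,
\end{equation}
because the two roots of $\xi^2 - (4\zeta-2)\xi + 1 = 0$ have product $1$. For $\zeta \notin [0,1]$, the number $\xi$ is unique, satisfies $|\xi|<1$ and depends analytically on $\zeta$. For $\zeta \in [0,1]$, the roots are complex conjugates on the unit circle. Therefore
\[
u(\zeta) = \frac{1+\re\xi}{2}
\]
is a well-defined continuous function from $\C$ to $[0,1]$, harmonic off $[0,1]$. Solving the quadratic equation gives $u(x) = x$ for $x \in [0,1]$. Since $u \geq 0$, we have
\begin{equation}\label{eq:u-real}
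u(x) \geq x \quad \text{for } x \leq 1, \qquad u(x) = x - \sqrt{x(x-1)} \quad \text{for } x \geq 1.
\end{equation}

\begin{lemma}\label{lm:u}
For every $\zeta \in \C$,
\[
u(\zeta) = \frac12 - \frac{1}{2\pi}\int_0^\pi \log\left|\zeta - \cos^2\tfrac\theta2\right|\cos\theta\,\dd\theta.
\]
Moreover, $\int_0^\pi \big|\log|\zeta - \cos^2\frac\theta2|\big|\,\dd\theta \leq C\log(2+|\zeta|)$ with a universal constant $C$.
\end{lemma}
\begin{proof}
With $\xi$ from \eqref{eq:xi}, we have $\zeta - \cos^2\frac\theta2 = (1-\xi e^{i\theta})(1-\xi e^{-i\theta})/(4\xi)$. Hence
\[
\log\left|\zeta - \cos^2\tfrac\theta2\right| = -\log|4\xi| - 2\sum_{k=1}^\infty \frac{\re(\xi^k)}{k}\cos k\theta,
\]
where the series converges in $L_2[0,\pi]$ and its norm is bounded uniformly in $\xi$. The integral against $\cos\theta$ equals $-\pi\re\xi$, which proves the identity. The bound follows from $1 \leq 1/|\xi| \leq 4|\zeta|+3$.
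\end{proof}

The next lemma is the only place where we exploit that the zeros are real.

\begin{lemma}\label{lm:count}
Let $P$ be a nonconstant real polynomial with only real zeros and let $z_0 \in \HH$. Then the function
\[
N(x) = \sum_{z \in \HH,\ P(z) = x} \log\left|\frac{z - \overline{z_0}}{z - z_0}\right|
\]
is nondecreasing on the interval $(0, |P(z_0)|)$.
\end{lemma}
\begin{proof}
Let $s_1, \ldots, s_m$ be the zeros of $P$, listed with multiplicities, and let $\Theta$ be a branch of $\log P$ on $\HH$. We have
\begin{equation}\label{eq:herg}
\im\Theta'(z) = \sum_{j=1}^m \im\frac{1}{z-s_j} < 0, \qquad z \in \HH.
\end{equation}
In particular, $P'$ does not vanish on $\HH$, so the solutions counted by $N$ are simple. The map $\Theta$ is injective, because
\[
\Theta(z_2) - \Theta(z_1) = (z_2-z_1)\int_0^1 \Theta'\big(z_1 + s(z_2-z_1)\big)\,\dd s
\]
and the integral has negative imaginary part. Thus $\Theta$ maps $\HH$ conformally onto a domain $\Omega = \Theta(\HH)$.

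\bigskip
\noindent
\emph{Step 1. If $w \in \Omega$ and $s \geq 0$, then $w + s \in \Omega$.} Consider the solution of the equation $z'(s) = 1/\Theta'(z(s))$ in $\HH$ with $z(0) = \Theta^{-1}(w)$. As long as it exists, $\Theta(z(s)) = w+s$. By \eqref{eq:herg}, $\im z(s)$ increases. Since $|P(z(s))| = e^{\re w + s}$, the solution is bounded on bounded intervals of $s$. On such intervals it therefore stays in a compact subset of $\HH$, so it exists for all $s \geq 0$.

\bigskip
\noindent
\emph{Step 2. Reflection.} Let $w_0 = \Theta(z_0)$, so that $\re w_0 = \log|P(z_0)|$. Define
\[
g(w) = \log\left|\frac{\Theta^{-1}(w) - \overline{z_0}}{\Theta^{-1}(w) - z_0}\right| \quad \text{for } w \in \Omega, \qquad g(w) = 0 \quad \text{for } w \notin \Omega.
\]
On $\Omega$, the function $g$ is positive and superharmonic, and it is harmonic except at $w_0$. If $w \in \Omega$ tends to a point of $\partial\Omega$ or to $\infty$, then $\Theta^{-1}(w)$ leaves every compact subset of $\HH$, and so $g(w) \to 0$. We claim that
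\begin{equation}\label{eq:g-mono}
g(\alpha+i\eta) \leq g(\beta+i\eta), \qquad \alpha < \beta < \re w_0, \quad \eta \in \R.
\end{equation}
Put $c = (\alpha+\beta)/2$, let $w^* = 2c - \overline{w}$ be the reflection in the line $\re w = c$, and consider the open set $U = \{w \in \Omega : \re w < c\}$. For $w \in U$, Step 1 gives $w^* = w + 2(c - \re w) \in \Omega$. Since $w_0 \notin U$, the function
\[
v(w) = g(w^*) - g(w)
\]
is superharmonic on $U$. At a boundary point of $U$ which belongs to $\Omega$, we have $\re w = c$ and $v$ tends to $0$. At every other boundary point, and at $\infty$, we have $g(w) \to 0$ and $g(w^*) \geq 0$, so the lower limit of $v$ is nonnegative. By the minimum principle, $v \geq 0$ on $U$. This proves \eqref{eq:g-mono} when $\alpha+i\eta \in \Omega$. Otherwise its left hand side is $0$ and there is nothing to prove.

\bigskip
\noindent
\emph{Step 3. Summation.} For $x > 0$ and $z \in \HH$, the equation $P(z) = x$ means that $\Theta(z) \in \log x + 2\pi i\mathbb{Z}$. As $\Theta$ is injective,
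\[
N(x) = \sum_{k \in \mathbb{Z}} g(\log x + 2\pi ik).
\]
By \eqref{eq:g-mono}, each term is nondecreasing for $0 < x < |P(z_0)|$.
\end{proof}

\begin{lemma}\label{lm:poly}
Let $P$ be a nonconstant real polynomial with only real zeros. If $z_0 \in \HH$ and $|P(z_0)| \geq 1$, then
\[
\int_\R u(P(t))\,\dd\omega_{z_0}(t) \leq u(P(z_0)).
\]
\end{lemma}
\begin{proof}
The integral $\int \log|t-z|\,\dd\omega_{z_0}(t)$ equals $\log|z_0 - z|$ when $\im z \leq 0$, and $\log|z_0 - \overline{z}|$ when $\im z > 0$. Factorising $P-x$, we obtain Jensen's formula
\[
\int_\R \log|P(t)-x|\,\dd\omega_{z_0}(t) = \log|P(z_0)-x| + N(x), \qquad 0 < x < 1.
\]
We put $x = \cos^2\frac\theta2$ and integrate against $\cos\theta$. The bound in Lemma \ref{lm:u} justifies the use of Fubini's theorem, and the identity there gives
\begin{align*}
u(P(z_0)) - \int_\R u(P(t))\,\dd\omega_{z_0}(t) &= \frac{1}{2\pi}\int_0^\pi N\big(\cos^2\tfrac\theta2\big)\cos\theta\,\dd\theta \\
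&= \frac{1}{2\pi}\int_0^{\pi/2} \Big[N\big(\cos^2\tfrac\theta2\big) - N\big(\sin^2\tfrac\theta2\big)\Big]\cos\theta\,\dd\theta.
\end{align*}
By Lemma \ref{lm:count}, $N$ is nondecreasing on $(0,1)$, so the last integrand is nonnegative.
\end{proof}

\subsection{Type $\sL$ random variables: Proofs of Theorems \ref{thm:Sz} and \ref{thm:exp}}

Both theorems are clear for $X = 0$. Let $X$ be of type $\sL$ with $\sigma = \|X\|_2 > 0$, and write $\phi = \phi_X$.

\bigskip
\noindent\textbf{Claim.} If $z \in \HH$ and $|\phi(z)| > 1$, then
\begin{equation}\label{eq:claim}
\re\E e^{iz|X|} \leq u(\phi(z)).
\end{equation}

\begin{proof}[Proof of the claim]
By \eqref{eq:had}, the nonconstant real-rooted polynomials
\[
P_n(t) = \left(1 - \frac{bt^2}{n}\right)^n\prod_{k \leq n}\left(1 - \frac{t^2}{t_k^2}\right)
\]
converge to $\phi$ pointwise on $\C$. For large $n$ we have $|P_n(z)| \geq 1$, so Lemma \ref{lm:poly} applies. Since $u$ is bounded and continuous, letting $n \to \infty$ gives $\int u(\phi(t))\,\dd\omega_z(t) \leq u(\phi(z))$. On the real line $\phi$ is real and at most $1$, so $\phi(t) \leq u(\phi(t))$ by \eqref{eq:u-real}. Finally, $\int \cos(tx)\,\dd\omega_z(t) = \re e^{iz|x|}$ for real $x$, and hence $\int \phi\,\dd\omega_z = \re\E e^{iz|X|}$.
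\end{proof}

\noindent
\emph{The inequalities.} Take $z = iy$ with $y > 0$, and let $M = \phi(iy) = \E\cosh(yX) > 1$. The claim and \eqref{eq:u-real} give $\E e^{-y|X|} \leq M - \sqrt{M(M-1)}$, that is
\begin{equation}\label{eq:sinh}
\E\sinh(y|X|) \geq \sqrt{M(M-1)}.
\end{equation}
Since $\E e^{\pm y|X|} = M \pm \E\sinh(y|X|)$, we have
\[
\frac{1}{\E e^{y|X|}} + \frac{1}{\E e^{-y|X|}} = \frac{2M}{M^2 - (\E\sinh(y|X|))^2}.
\]
Thus \eqref{eq:sinh} is equivalent to \eqref{eq:exp}. Next, $M = 1 + \frac12\sigma^2y^2 + O(y^4)$. Dividing \eqref{eq:sinh} by $y$ and letting $y \to 0+$ yields $\E|X| \geq \sigma/\sqrt2$, which is \eqref{eq:Sz}.

By H\"older's inequality, the function $\Lambda(s) = \log\|X\|_{1/s} + s\log 2$ is convex on $(0,\infty)$. As $\frac1p \geq \frac12$ and $\frac1q \geq 1$, comparing slopes gives
\begin{equation}\label{eq:slopes}
\frac{\Lambda(1/q) - \Lambda(1/p)}{1/q - 1/p} \geq \frac{\Lambda(1) - \Lambda(1/2)}{1/2} \geq 0,
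\end{equation}
where the last inequality is \eqref{eq:Sz}. This proves \eqref{eq:pq}.

\bigskip
\noindent
\emph{The equality cases.} If $X = c(\varepsilon_1+\varepsilon_2)$, then $|X|$ is uniform on $\{0, 2c\}$, and direct substitution gives equality in \eqref{eq:Sz}, \eqref{eq:pq} and \eqref{eq:exp}.

Conversely, equality in \eqref{eq:pq} forces equality in \eqref{eq:Sz}, by \eqref{eq:slopes}. Equality in \eqref{eq:exp} for one value of $y$ does so too. Indeed, $u(\phi(z)) - \re\E e^{iz|X|}$ is harmonic and nonnegative on the component of $\{z \in \HH : |\phi(z)| > 1\}$ which contains the positive imaginary axis. If it vanishes at one point of that axis, then it vanishes on the whole component. Hence \eqref{eq:sinh} is an equality for every $y$, and we let $y \to 0+$.

Suppose then that $\E|X| = \sigma/\sqrt2$. Let $\psi(z) = \E\sin(z|X|)$, so that $\E e^{iz|X|} = \phi(z) + i\psi(z)$. Near $0$, the even function $\phi(1-\phi) = \frac12\sigma^2z^2(1+O(z^2))$ has an odd analytic square root
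\[
r(z) = \frac{\sigma}{\sqrt2}z + O(z^3)
\]
with real Taylor coefficients. The number
\[
\xi = 2\phi(z) - 1 + 2ir(z) = 1 + i\sqrt2\,\sigma z + O(z^2)
\]
solves $\xi^2 - (4\phi(z)-2)\xi + 1 = 0$. Fix $\gamma \in (\frac\pi4, \frac{3\pi}4)$ and take $z = se^{i\gamma}$ with small $s > 0$. Then $|\xi| < 1$, so $u(\phi(z)) = \re(\phi(z) + ir(z))$. Also $\re\phi(z) = 1 - \frac12\sigma^2s^2\cos2\gamma + O(s^4) > 1$, so \eqref{eq:claim} applies and reads
\[
\im\big(\psi(z) - r(z)\big) \geq 0.
\]
The function $\psi - r$ is odd, has real Taylor coefficients, and its linear term vanishes by assumption. If its first nonzero term were $d\,z^k$ with $k \geq 3$, then letting $s \to 0+$ would give $d\sin k\gamma \geq 0$ for all $\gamma \in (\frac\pi4, \frac{3\pi}4)$. This is impossible, because the interval is longer than $\pi/k$. Hence $\psi = r$ near $0$, and $\psi^2 = \phi(1-\phi)$ on $\C$.

It follows that the entire function $f(z) = 2\E e^{iz|X|} - 1 = 2\phi(z) - 1 + 2i\psi(z)$ satisfies $f(z)f(-z) = 1$. It has no zeros, $f(0)=1$, and its order is at most $2$ because $\E e^{|z||X|} \leq 2\E e^{|z|X}$. By Hadamard's theorem, $f(z) = e^{\alpha z + \beta z^2}$. The relation $f(z)f(-z) = 1$ gives $\beta = 0$, while $\alpha = f'(0) = 2ic$ with $c = \E|X|$. Thus $\E e^{it|X|} = \frac12(1+e^{2ict})$, so $|X|$ is uniform on $\{0, 2c\}$. Since $X$ is symmetric, it has the distribution of $c(\varepsilon_1+\varepsilon_2)$. \qed

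\subsection{Ferromagnets and product measures: Proofs of Corollaries \ref{cor:ferro} and \ref{cor:TV}}

\begin{proof}[Proof of Corollary \ref{cor:ferro}]
Newman's version of the Lee--Yang theorem (see \cite{New0, New2}) states that if all the $h_j$ vanish, then $\sum a_jX_j$ is of type $\sL$ for all $a_j \geq 0$. Theorem \ref{thm:Sz} settles this case. For general $h_j \geq 0$ we use Griffiths' ghost spin, as in \cite{HNT}. Consider the system $(X_0', X_1', \ldots, X_n')$ with no external field, in which $\mu_0$ is the law of a random sign, $J_{0j} = h_j$, and the other couplings are unchanged. Given $X_0' = \pm1$, the vector $(X_1', \ldots, X_n')$ has the law of $\pm(X_1, \ldots, X_n)$. Hence $|X|$ has the same distribution as $|\sum_{j \geq 1} a_jX_j'|$, and the latter sum is of type $\sL$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:TV}]
Let $a_j = \frac12\log\frac{p_j}{1-p_j}$ and $S = \sum a_j\varepsilon_j$. Then $M = \E e^S = \prod\cosh a_j = 1/Z$. Viewed on $\{-1,1\}^n$, the two product measures have densities $e^{S}/M$ and $e^{-S}/M$ with respect to the uniform measure. By \eqref{eq:sinh} with $y=1$, their total variation distance is
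\[
\frac{\E\sinh|S|}{M} \geq \sqrt{1 - 1/M} = \sqrt{1-Z}.
\]
For $n=2$ and $p_1=p_2$, the sum $S$ is a multiple of $\varepsilon_1+\varepsilon_2$, so equality holds.
\end{proof}

\subsection{An atom at zero: Proof of Theorem \ref{thm:atom}}

Let $\rho = \sqrt2-1$, and let $T, T_1, T_2, \ldots$ be i.i.d. with $\p{T=0} = \rho$ and $\p{T = \pm1} = \frac{1-\rho}{2}$. Since $\rho_0 \geq \rho$, the variable $Y$ has the distribution of $TR$ for some $R \geq 0$ independent of $T$, and $\E|Y| = (1-\rho)\E R$. Jensen's inequality, applied conditionally on the $T_j$, gives $\E|\sum a_jY_j| \geq \E R\cdot\E|\sum a_jT_j|$. It is therefore enough to prove that
\begin{equation}\label{eq:T}
\E\Big|\sum_{j=1}^n a_jT_j\Big| \geq 1-\rho \qquad \text{when } a_1 \geq \ldots \geq a_n > 0, \quad \sum_j a_j^2 = 1.
\end{equation}
We use induction on $n$, the case $n=1$ being an equality. Let $a' = \sqrt{1-a_1^2}$.

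\bigskip
\noindent
\emph{Case 1.} $a_1 \geq a'$. We condition on $T_1$. If $T_1 \neq 0$, we use Jensen's inequality, and if $T_1 = 0$, the inductive hypothesis. This gives
\[
\E\Big|\sum_j a_jT_j\Big| \geq (1-\rho)a_1 + \rho(1-\rho)a' = (1-\rho)(a_1 + \rho a').
\]
As $2\rho + \rho^2 = 1$, we have $(a_1 + \rho a')^2 \geq a_1^2 + (2\rho+\rho^2)a'^2 = 1$, and \eqref{eq:T} follows.

\bigskip
\noindent
\emph{Case 2.} $a_1 < a'$, so that $a_j^{-2} > 2$ for every $j$. Let $\phi(t) = \rho + (1-\rho)\cos t$ be the characteristic function of $T$, and put
\[
F(s) = \frac{2}{\pi\sqrt s}\int_0^\infty \big(1 - |\phi(t)|^s\big)\frac{\dd t}{t^2}, \qquad s > 0.
\]
As in \cite{Haa}, the formula $|x| = \frac2\pi\int_0^\infty(1-\cos tx)t^{-2}\,\dd t$ and the weighted AM--GM inequality yield
\[
\E\Big|\sum_j a_jT_j\Big| = \frac2\pi\int_0^\infty\Big(1 - \prod_j\phi(a_jt)\Big)\frac{\dd t}{t^2} \geq \sum_j a_j^2F(a_j^{-2}).
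\]
Moreover, $F(2) = \E|T_1+T_2|/\sqrt2 = (1-\rho^2)/\sqrt2 = 1-\rho$. It remains to show that $F$ is nondecreasing. For $0<x<1$, define
\[
V(x) = \int_{\{t > 0 :\ |\phi(t)| < x\}}\frac{\dd t}{t^2}, \qquad W(x) = V(x)\sqrt{\log(1/x)}.
\]
By Fubini's theorem,
\[
F(s) = \frac{2}{\pi\sqrt s}\int_0^1 V(v^{1/s})\,\dd v = \frac2\pi\int_0^1 \frac{W(v^{1/s})}{\sqrt{\log(1/v)}}\,\dd v.
\]
Since $v^{1/s}$ increases with $s$, it suffices to check that $W$ is nondecreasing on $(0,1)$.

Let $\delta = 1-2\rho = 3-2\sqrt2$. On $[0,\pi]$ the function $\phi$ decreases from $1$ to $-\delta$, and $\phi(\theta) = x$ means that $\cot^2\frac\theta2 = \frac{x+\delta}{1-x}$. Using periodicity and $\sum_{k\in\mathbb{Z}}(t+2\pi k)^{-2} = (2\sin\frac t2)^{-2}$, we find that
\[
2V(x) = K(x) - K(-x), \qquad \text{where } K(x) = \sqrt{\frac{\max\{x+\delta,0\}}{1-x}}.
\]
On $(-\delta,\delta)$, the derivative $K'(x) = \frac{1+\delta}{2}(x+\delta)^{-1/2}(1-x)^{-3/2}$ is log-convex, hence convex. Thus $K'(x)+K'(-x)$ is nondecreasing on $(0,\delta)$, and $V$ is convex there with $V(0+)=0$. Consequently $V(x)/x$ is nondecreasing on $(0,\delta]$. So is $x\sqrt{\log(1/x)}$, because $\delta < e^{-1/2}$, and so is their product $W$. On $[\delta,1)$ we have $4W(x)^2 = \frac{(x+\delta)\log(1/x)}{1-x}$, whose logarithmic derivative is
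\[
\frac{1}{x+\delta} + \frac{1}{1-x} - \frac{1}{x\log(1/x)} \geq \frac1x\left(\frac{1+x}{2(1-x)} - \frac{1}{\log(1/x)}\right) \geq 0.
\]
Here we used $x+\delta \leq 2x$ and the elementary inequality $\log\frac1x \geq \frac{2(1-x)}{1+x}$. This completes the proof. \qed

\section{Necessity of the assumptions}\label{sec:nec}

In the first and third remarks, $X$ takes the value $0$ with probability $\rho_0 \in [0,1)$ and each of the values $\pm1$ with probability $\frac{1-\rho_0}{2}$.

\begin{remark}
We have $\|X\|_1/\|X\|_2 = \sqrt{1-\rho_0}$, so \eqref{eq:Sz} holds if and only if $\rho_0 \leq \frac12$. This is exactly the range in which $\rho_0 + (1-\rho_0)\cos z$ has only real zeros. For $\frac12 < \rho_0 \leq \frac23$, the sequence $(\E X^{2k}/\E G^{2k})_{k \geq 0}$ is still log-concave. Thus ultra sub-Gaussianity, which suffices for the even moment inequalities of \cite{NO}, cannot replace type $\sL$ in Theorem \ref{thm:Sz}.
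\end{remark}

\begin{remark}
Corollary \ref{cor:ferro} fails for coefficients of mixed signs. For two Ising spins with no external field, $\|X_1-X_2\|_1/\|X_1-X_2\|_2 = \sqrt{\p{X_1 \neq X_2}}$, which tends to $0$ as $J_{12} \to \infty$.
\end{remark}

\begin{remark}
The threshold in Theorem \ref{thm:atom} cannot be lowered, as observed in \cite{HT}. For $Y = X$ and $a = (1,1)$, the assertion reads $1-\rho_0^2 \geq \sqrt2(1-\rho_0)$, that is $\rho_0 \geq \sqrt2-1$.
\end{remark}

The restriction $q \leq 1$ in Theorem \ref{thm:Sz} is probably not optimal. Haagerup proved in \cite{Haa} that sums of independent signs with variance $1$ satisfy $\E|S|^q \geq \min\{2^{q/2-1}, \E|G|^q\}$ for all $0<q<2$. We expect the same bound for all random variables of type $\sL$ with variance $1$. Theorem \ref{thm:Sz} establishes it for $0<q \leq 1$. We do not prove it for $1<q<2$.

\begin{thebibliography}{99}

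\bibitem{BT} Baernstein, A., II, Taylor, B. A., Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space. Duke Math. J. 43 (1976), 245--268.

\bibitem{BMNO} Bara\'nski, A., Murawski, D., Nayar, P., Oleszkiewicz, K., On the optimal $L_p$-$L_4$ Khintchine inequality. Preprint (2025), arXiv:2503.11869.

\bibitem{EY} Eremenko, A., Yuditskii, P., Comb functions. Contemp. Math. 578 (2012), 99--118.

\bibitem{Haa} Haagerup, U., The best constants in the Khintchine inequality. Studia Math. 70 (1981), 231--283.

\bibitem{HNT} Havrilla, A., Nayar, P., Tkocz, T., Khinchin-type inequalities via Hadamard's factorisation. Int. Math. Res. Not. (2023), arXiv:2102.09500.

\bibitem{HT} Havrilla, A., Tkocz, T., Sharp Khinchin-type inequalities for symmetric discrete uniform random variables. Israel J. Math. 246 (2021), 281--297.

\bibitem{IX} Ivanisvili, P., Xie, X., Grokability in five inequalities. Preprint (2026), arXiv:2605.05193.

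\bibitem{Khi} Khintchine, A., \"Uber dyadische Br\"uche. Math. Z. 18 (1923), 109--116.

\bibitem{KA} Kontorovich, A., Avital, A., Sharp bounds on aggregate expert error. arXiv:2407.16642.

\bibitem{Kri} Kristiansen, G. K., Proof of an inequality for trigonometric polynomials. Proc. Amer. Math. Soc. 44 (1974), 49--57.

\bibitem{KLO} Kwapie\'n, S., Lata\l a, R., Oleszkiewicz, K., Comparison of moments of sums of independent random variables and differential inequalities. J. Funct. Anal. 136 (1996), 258--268.

\bibitem{LO} Lata\l a, R., Oleszkiewicz, K., On the best constant in the Khinchin--Kahane inequality. Studia Math. 109 (1994), 101--104.

\bibitem{LY} Lee, T. D., Yang, C. N., Statistical theory of equations of state and phase transitions. II. Lattice gas and Ising model. Phys. Rev. 87 (1952), 410--419.

\bibitem{NO} Nayar, P., Oleszkiewicz, K., Khinchine type inequalities with optimal constants via ultra log-concavity. Positivity 16 (2012), 359--371.

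\bibitem{NP} Nazarov, F. L., Podkorytov, A. N., Ball, Haagerup, and distribution functions. Oper. Theory Adv. Appl. 113 (2000), 247--267.

\bibitem{New0} Newman, C. M., Zeros of the partition function for generalized Ising systems. Comm. Pure Appl. Math. 27 (1974), 143--159.

\bibitem{New1} Newman, C. M., Inequalities for Ising models and field theories which obey the Lee--Yang theorem. Comm. Math. Phys. 41 (1975), 1--9.

\bibitem{New2} Newman, C. M., An extension of Khintchine's inequality. Bull. Amer. Math. Soc. 81 (1975), 913--915.

\bibitem{SS} Saff, E. B., Sheil-Small, T., Coefficient and integral mean estimates for algebraic and trigonometric polynomials with restricted zeros. J. London Math. Soc. (2) 9 (1974), 16--22.

\bibitem{Sz} Szarek, S. J., On the best constants in the Khinchin inequality. Studia Math. 58 (1976), 197--208.

\bibitem{TT} Tang, C., Tkocz, T., Szarek and Ball made simple. Preprint (2026), arXiv:2610.28384.

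\bibitem{Tom} Tomaszewski, B., A simple and elementary proof of the Khintchine inequality with the best constant. Bull. Sci. Math. (2) 111 (1987), 103--109.

\bibitem{Wol} Wolontis, V., Properties of conformal invariants. Amer. J. Math. 74 (1952), 587--606.

\end{thebibliography}

\end{document}
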